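\documentclass[a4paper,11pt]{scrartcl}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\BR}{\mathrm{BR}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ul}{\underline{u}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Capacity and Price Competition\\ with Nonlinear Congestion Effects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider markets in which firms simultaneously choose a capacity and a capped price, after which a fixed volume of customers splits among the firms so as to minimize price plus congestion. Harks and Schedel proved that such a game has an essentially unique pure Nash equilibrium (PNE) if congestion is an affine function of the \emph{utilization} $u$, the ratio of customers to capacity.

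We determine exactly how far their theorem extends. Let $h$ be continuous, strictly increasing and unbounded. All games with congestion functions of the form $a_ih(u)+b_i$ have a PNE if and only if $h$ is concave and $uh(u)$ is convex. They all have an essentially unique PNE if and only if, in addition, this convexity is strict. Our existence result also covers convex investment costs and congestion that is not a function of the utilization. Outside this class, we show that a mixed equilibrium always exists, and that there is essentially at most one PNE whenever $uh(u)$ is strictly convex. For monomials we obtain sharp thresholds. For example, $n$ identical firms with congestion of degree $q$ have a PNE if and only if $n\ge q$ or the price cap is at most $n^2/(n^2-1)$ times the least congestion and investment cost per customer.
\end{abstract}

\section{Introduction}
The operator of a toll road, a wireless network or a computing platform has two instruments for attracting customers. It can lower its price, and it can reduce congestion by building capacity. In the basic model of this situation, all firms fix both quantities at the same time, and the customers then settle in a Wardrop equilibrium. The first question about the model is whether the firms have a pure Nash equilibrium (PNE), and whether it is unique.

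For a fixed volume of customers and firm-specific price caps, Harks and Schedel~\cite{HS19,HS24} answered both questions affirmatively under two assumptions. Investment costs are linear, and a firm with $x$ customers and capacity $z$ has congestion $a_ix/z+b_i$. Congestion in applications is rarely of this form. The usual travel time functions for roads, for instance, are of degree four in $x/z$. In this article we identify the functions of $x/z$ for which the theorem of Harks and Schedel is true, and we describe what remains of it for the others.

\subsection{Related Work}
Johari, Weintraub and Van Roy~\cite{JWVR10} studied the game without price caps for a broad class of congestion functions. They proved uniqueness results and, for elastic demand, existence results under concavity assumptions. Concavity of the congestion function and convexity of the total congestion cost, which are the hypotheses of our existence theorem, go back to their work as sufficient conditions in the elastic case. For inelastic demand, they give sufficient conditions for existence when the firms are identical. Xiao, Yang and Han~\cite{XYH07} observed that, without caps, the utilization of a road does not depend on the choices of the competitors. Liu, Chen and Huang~\cite{LCH11} give a sufficient condition for existence in the toll road model and bound the inefficiency of equilibria.

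The closest work is that of Harks and Schedel~\cite{HS19}, published in extended form as~\cite{HS24}. With inelastic demand, profits are discontinuous where all capacities vanish, and best responses may not exist. Harks and Schedel overcome this by computing the best responses for affine congestion and verifying the $C$-security condition of McLennan, Monteiro and Tourky~\cite{MMT11}. We are not aware of an existence theorem for heterogeneous firms with price caps, inelastic demand and nonlinear congestion, or of a matching necessary condition.

If capacities are fixed, it is known that pure equilibria exist for affine congestion and can fail to exist for convex congestion; see Acemoglu and Ozdaglar~\cite{AO07}, who also obtain mixed equilibria, and Harks, Schr\"oder and Vermeulen~\cite{HSV19} for price caps. Hard capacity constraints are treated in~\cite{ABO09}. The question of which cost functions guarantee a PNE in \emph{every} game is modeled on the work of Harks and Klimm on congestion games, see e.g.~\cite{HK16}.

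\subsection{Our Results and Proof Techniques}
Our first result is that a PNE exists whenever congestion is concave in the flow, total congestion is jointly convex in flow and capacity, and investment costs are convex (Theorem~\ref{thm:pure}). No differentiability is needed. We show that the problem of a firm becomes concave when it chooses a flow instead of a price. We then add a passive competitor with a small capacity, a device familiar from the theory of contests, and let this capacity tend to zero. The same limit argument yields a mixed equilibrium without any curvature assumption (Theorem~\ref{thm:mixed}).

For the remaining results, congestion is $b_i+h_i(u)$ with $u=x/z$, and investment costs are linear. We show that in any PNE the ratios of profit to revenue add up to one, whether or not the caps bind. If every $uh_i(u)$ is strictly convex, this identity singles out one explicit equilibrium candidate (Theorem~\ref{thm:unique}). The argument extends the uniqueness proofs of~\cite{JWVR10,HS19} and is in the spirit of the share functions of Cornes and Hartley~\cite{CH05}.

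Our main result is that these conditions cannot be weakened (Theorem~\ref{thm:main}). \emph{A function $h$ guarantees a PNE if and only if $h$ is concave and $uh(u)$ is convex. It guarantees an essentially unique PNE if and only if $h$ is concave and $uh(u)$ is strictly convex.} Thus the theorem of Harks and Schedel holds for $\log(1+u)$ and for $u^q$ with $0<q\le1$, and it fails for every $q>1$. Two firms suffice for all counterexamples.

Finally, we ask which individual markets with polynomial congestion have a PNE. We give a sufficient condition (Theorem~\ref{thm:poly}), which implies that every such market has a PNE once its firms are replicated often enough. For monomials we obtain necessary and sufficient conditions in two cases: duopolies with slack caps (Theorem~\ref{thm:duo}) and identical firms with an arbitrary cap (Theorem~\ref{thm:sym}). For other polynomial markets, our exact criterion is a one-dimensional test for each firm rather than a closed formula.

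\section{Model}\label{sec:model}
Let $N=\{1,\dots,n\}$, $n\ge2$, be the set of firms. Firm $i$ is described by
\begin{itemize}
\item a continuous \emph{congestion function} $\ell_i:[0,1]\times(0,\infty)\to[0,\infty)$, such that $\ell_i(x,z)$ is strictly increasing in $x$, nonincreasing in $z$, and tends to $\infty$ as $z\to0$ for each $x>0$;
\item a continuous, strictly increasing and unbounded \emph{investment cost} $I_i:[0,\infty)\to[0,\infty)$ with $I_i(0)=0$;
\item a \emph{price cap} $C_i\in(0,\infty)$.
\end{itemize}
A strategy of firm $i$ is a pair $s_i=(z_i,p_i)$ with $z_i\ge0$ and $0\le p_i\le C_i$. The firm is \emph{active} if $z_i>0$. A profile $s=(z,p)$ with $z\ne0$ induces a unique \emph{Wardrop flow} $x=x(s)\ge0$ and \emph{routing cost} $K=K(s)$, see~\cite{BMW56}. They are determined by the conditions $\sum_ix_i=1$, $x_i=0$ for inactive firms, and
\[
\ell_i(x_i,z_i)+p_i\ge K\quad\text{for every active firm $i$, with equality if }x_i>0.
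\]
The profit of firm $i$ is $\Pi_i(s)=p_ix_i(s)-I_i(z_i)$ if $z\neq0$, and $\Pi_i(s)=0$ if $z=0$. We write $\BR_i(s_{-i})$ for its set of best responses to the strategies $s_{-i}$ of the other firms. A PNE is \emph{essentially unique} if any other PNE differs from it only in the prices of inactive firms.

\begin{definition}
The game is \emph{regular} if, for every $i$, the function $\ell_i(x,z)$ is concave in $x$, the function $x\ell_i(x,z)$ is jointly convex, and $I_i$ is convex.
\end{definition}

For example, $\ell_i(x,z)=b_i+a_ix^{\alpha_i}/z^{\beta_i}$ with $0<\beta_i\le\alpha_i\le1$ and any convex $I_i$ give a regular game. The model of~\cite{HS19} is the case $\alpha_i=\beta_i=1$ with linear $I_i$.

\begin{definition}
Let $\cH$ be the set of continuous, strictly increasing and unbounded functions $h:[0,\infty)\to[0,\infty)$ with $h(0)=0$. The game has \emph{constant returns} if, for every $i$,
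\[
\ell_i(x,z)=b_i+h_i(x/z)\quad\text{and}\quad I_i(z)=\gamma_iz
\]
with $h_i\in\cH$, $b_i\ge0$ and $\gamma_i>0$. The \emph{utilization} of an active firm is $u_i=x_i/z_i$.
\end{definition}

For $f(u)=uh(u)$ we have $xh(x/z)=zf(x/z)$ and $h(1/w)=wf(1/w)$. The standard properties of the perspective of a function therefore give two facts. First, a game with constant returns is regular if every $h_i$ is concave and every $uh_i(u)$ is convex. Second, $uh(u)$ is (strictly) convex if and only if $w\mapsto h(1/w)$ is (strictly) convex. In Subsection~\ref{sub:crs} and Sections~\ref{sec:unique} and~\ref{sec:poly} we also allow $C_i=\infty$, meaning that firm $i$ has no cap.

We end this section with two basic properties of the flow. For affine congestion, the first is contained in~\cite[Theorem~2.1]{HS19}.

\begin{lemma}\label{lem:flow}
On the set of profiles with $z\neq0$, the flow $x(s)$ is continuous, and $x_i(s)$ is nondecreasing in $z_i$.
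\end{lemma}
\begin{proof}
Let $s^k\to s=(z,p)$ with $z_j>0$. The costs $K(s^k)\le\ell_j(1,z_j^k)+p_j^k$ are bounded, so it suffices to show that every limit point $(x,K)$ of $(x(s^k),K(s^k))$ satisfies the Wardrop conditions for $s$. If $z_i=0$ and $x_i>0$, then $K(s^k)\ge\ell_i(x_i/2,z_i^k)\to\infty$ along a subsequence, which is impossible. For firms with $z_i>0$, the conditions pass to the limit by continuity.

Now suppose that raising $z_i$ to $z_i'$ changes $(x,K)$ to $(x',K')$ with $x_i'<x_i$. Then $x_j'>x_j$ for some $j\ne i$, and we obtain the contradiction
\[
K'=\ell_j(x_j',z_j)+p_j>K=\ell_i(x_i,z_i)+p_i>\ell_i(x_i',z_i')+p_i\ge K'.\qedhere
\]
\end{proof}

\section{Characterization of Best Responses}\label{sec:br}
If $z_{-i}=0$, firm $i$ has no best response~\cite[Lemma~3.1]{HS19}. Indeed, its profit is always below $C_i$, and it comes arbitrarily close to $C_i$ with a small capacity. Hence \emph{every PNE has at least two active firms}. In the rest of this section we fix a firm $i$ and strategies $s_{-i}$ with $z_{-i}\ne0$. Subsection~\ref{sub:reg} treats regular games, and Subsection~\ref{sub:crs} treats constant returns.

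\subsection{The Regular Case}\label{sub:reg}
Profits need not be quasiconcave in $(z_i,p_i)$, even for affine congestion~\cite[Example~4.7]{HS19}. Nevertheless, the following holds.

\begin{lemma}\label{lem:convex}
In a regular game, $\BR_i(s_{-i})$ is nonempty and convex.
\end{lemma}
\begin{proof}
Large capacities give negative profit, so by Lemma~\ref{lem:flow} the maximal profit $V\ge0$ is attained. Let $J$ be the set of active competitors. For $x\in[0,1]$ put
\[
P(x):=\max\Big\{\min_{j\in J}\big(\ell_j(y_j,z_j)+p_j\big):\ y\ge0,\ \sum_{j\in J}y_j=1-x\Big\}.
\]
The maximum is attained by the Wardrop flow of volume $1-x$ on $J$, because any other split takes flow away from a firm that this flow uses. The function $P$ is strictly decreasing. It is concave because the inner minimum is concave in $y$. Consequently $xP(x)$ is strictly concave: for $x\ne x'$ with midpoint $\bar x$,
\[
\bar xP(\bar x)\ge\frac{xP(x)+x'P(x')}2-\frac{(x-x')(P(x)-P(x'))}4>\frac{xP(x)+x'P(x')}2.
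\]
Suppose that firm $i$ plays $(z,p)$ with $z>0$ and receives flow $x$. The routing cost is at most $P(x)$, with equality if $x<1$. This has two consequences.
\begin{itemize}
\item[(a)] If $x>0$, then $\ell_i(x,z)+p\le P(x)$.
\item[(b)] If $\ell_i(y,z)+p\le P(y)$ for some $y\in(0,1]$, then $x\ge y$. Otherwise we would have $P(x)\le\ell_i(x,z)+p<\ell_i(y,z)+p\le P(y)<P(x)$.
\end{itemize}
On the convex set $D:=([0,1]\times(0,\infty))\cup\{(0,0)\}$ define
\[
T_1(x,z):=C_ix-I_i(z),\qquad T_2(x,z):=xP(x)-x\ell_i(x,z)-I_i(z),\qquad F:=\min\{T_1,T_2\},
\]
where $x\ell_i(x,z):=0$ at $(0,0)$. This extension of $x\ell_i(x,z)$ is convex, as one sees by applying convexity to $(x,z)$ and $(0,z')$ and letting $z'\to0$. So $T_1$, $T_2$ and $F$ are concave.

Let $p(x,z):=\min\{C_i,P(x)-\ell_i(x,z)\}$. If $z>0$ and $F(x,z)\ge0$, then $x>0$ and $p(x,z)>0$, and by~(b) the strategy $(z,p(x,z))$ earns at least $F(x,z)$. Hence $F\le V$ on $D$. Conversely, let $(z,p)$ be a best response with flow $x$. If $z=0$, then $F(0,0)=0=V$. If $z>0$, then $x>0$, and~(a) gives $p\le p(x,z)$. Thus $V\le F(x,z)$, which forces $F(x,z)=V$ and $p=p(x,z)$.

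All maximizers of $F$ have the same first coordinate. Otherwise, the midpoint $(\bar x,\bar z)$ of two of them would satisfy $0<\bar x<1$, $T_1\ge V$ and $T_2>V$. Increasing $\bar x$ slightly would then give $F>V$.

If this common coordinate $x$ is zero, then $\BR_i=\{0\}\times[0,C_i]$. If it is positive, then $\BR_i$ is the graph of $z\mapsto p(x,z)$ over the interval $\{z:F(x,z)=V\}$. This function is concave by its definition. On that interval it equals $(V+I_i(z))/x$, so it is also convex. Its graph is therefore a segment or a point.
\end{proof}

\subsection{The Case of Constant Returns}\label{sub:crs}
Following~\cite[Section~3.2]{HS19}, we let the firm choose the routing cost. Let $g_j$ be the inverse of $h_j$, extended by zero to negative arguments. The \emph{residual demand} of firm $i$ at cost $K\in\R$ is
\[
R_i(K):=1-\sum_{j\ne i}z_j\,g_j(K-b_j-p_j).
\]
Put $\psi_i(u):=h_i(u)+\gamma_i/u$ and $\ul_i(K):=g_i(K-b_i-C_i)$, with $\ul_i(K):=0$ if $C_i=\infty$. The \emph{margin} of firm $i$ at cost $K$ is its best profit per customer,
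\begin{align*}
m_i(K)&:=\max\{p-\gamma_i/u:\ u>0,\ p\le C_i,\ b_i+h_i(u)+p=K\}\\
&\phantom{:}=K-b_i-\min\{\psi_i(u):\ u>0,\ u\ge\ul_i(K)\}.
\end{align*}
The minimum exists since $\psi_i(u)\to\infty$ as $u\to0$ and as $u\to\infty$. Let $U_i(K)$ be the set of minimizers. Neither $m_i$ nor $U_i$ depends on $s_{-i}$.

\begin{lemma}\label{lem:margin}
The function $m_i$ is continuous and strictly increasing. It is concave if $uh_i(u)$ is convex.
\end{lemma}
\begin{proof}
Continuity follows from the second formula. If $K$ increases, we may keep the optimal $p$ and increase $u$, so $m_i$ increases strictly. Finally,
\[
m_i(K)=\max_{w>0}\big(\min\{C_i,\,K-b_i-h_i(1/w)\}-\gamma_iw\big),
\]
because a value of $w$ with $K-b_i-h_i(1/w)>C_i$ is improved by decreasing it. If $uh_i(u)$ is convex, the expression being maximized is jointly concave in $(K,w)$.
\end{proof}

\begin{lemma}\label{lem:br}\leavevmode
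\begin{enumerate}
\item The strategies of firm $i$ with positive flow are exactly the pairs $(R_i(K)/u,\,p)$ with $R_i(K)>0$, $u>0$, $0\le p\le C_i$ and $b_i+h_i(u)+p=K$. Such a strategy induces the cost $K$ and earns $R_i(K)(p-\gamma_i/u)$.
\item A strategy is a best response if and only if its profit is nonnegative and at least $R_i(K)m_i(K)$ for all $K$ with $R_i(K)>0$.
\item Let $K=K(s)$. If $z_i=0$, then $s_i$ is a best response if and only if $m_i(K)\le0$. If $z_i>0$ and $s_i$ is a best response, then $x_i>0$, $u_i\in U_i(K)$ and $m_i(K)>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The Wardrop conditions for the competitors say that $x_j=z_jg_j(K-b_j-p_j)$ for $j\neq i$. This gives statement~1. If $m_i(K)>0$, the maximizing price is positive and hence feasible, so statement~2 follows.

If $z_i=0$, then $R_i(K')>0$ holds exactly for $K'<K$. By statement~2 and Lemma~\ref{lem:margin}, $s_i$ is then a best response exactly if $m_i(K)\le0$. If $z_i>0$ and $s_i$ is a best response, its profit is nonnegative. So $x_i>0$, and statement~2 gives $p_i-\gamma_i/u_i=m_i(K)\ge0$. If $m_i(K)$ were zero, a slightly larger cost would give a positive profit.
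\end{proof}

\section{Existence of Equilibria}\label{sec:exist}
Let $\bar z_i$ be defined by $I_i(\bar z_i)=C_i$. Larger capacities always give negative profit, so we restrict firm $i$ to the compact convex set $S_i:=[0,\bar z_i]\times[0,C_i]$. Every equilibrium of the restricted game, pure or mixed, is an equilibrium of the original game.

Harks and Schedel point out that imposing a minimum capacity on the firms makes the convexity of best responses unclear~\cite[Section~3.4]{HS19}. We leave the strategy sets as they are. For $\eps\in[0,1]$, let $G^\eps$ be the game with an additional \emph{passive} firm $0$, which has $\ell_0(x,z)=x/z$ and always plays $(z_0,p_0)=(\eps,0)$. The original game is $G^0$. By Lemma~\ref{lem:flow}, flows and profits are jointly continuous in $(s,\eps)$ wherever $(z,\eps)\ne0$.

\begin{lemma}\label{lem:limit}
Let $\eps_k>0$ tend to $0$, and let $\sigma^k$ be a mixed Nash equilibrium of $G^{\eps_k}$. If $\sigma^k$ converges weakly to $\sigma$, then $\sigma$ is a mixed Nash equilibrium of $G^0$.
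\end{lemma}
\begin{proof}
Let $V_i^k$ be the expected profit of firm $i$ under $\sigma^k$. We first show that $\sigma(z=0)=0$. Otherwise there is $\alpha>0$ with $\sigma_i(z_i=0)\ge2\alpha$ for all $i$. By the portmanteau theorem we may pass to a subsequence such that $\sigma_i^k(z_i<1/k)\ge\alpha$ for all $i$ and $k$. Put $c:=\alpha^{n-1}\min_jC_j/2$, and fix $\eta>0$ with $I_i(\eta)<c\alpha^n/2$ for all $i$.

By uniform continuity there are numbers $\rho_k\to0$ with the following property. In $G^{\eps_k}$, a firm with capacity $\eta$ receives flow at least $1-\rho_k$, at any prices, if all other firms in $N$ have capacity below $1/k$. The deviation $(\eta,C_i)$ thus shows that
\[
V_i^k\ge2c(1-\rho_k)-I_i(\eta)\ge c
\]
for large $k$. Almost every strategy used by $\sigma_i^k$ earns $V_i^k$, so $p_i\ge c$ almost surely.

The event $E_k:=\{z_j<1/k\text{ for all }j\in N\}$ has probability at least $\alpha^n$. Since $n\ge2$, some firm $i$ has expected flow at most $1/2$ conditional on $E_k$. Let this firm keep its price, but raise its capacity to $\eta$ whenever $z_i<1/k$. For $k>1/\eta$, its flow decreases in no outcome, by Lemma~\ref{lem:flow}. On $E_k$ its flow becomes at least $1-\rho_k$. The firm therefore gains at least $c\alpha^n(1/2-\rho_k)-I_i(\eta)$. This is positive for large $k$, a contradiction.

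Profits are bounded, and we have shown that they are continuous at $(s,0)$ for $\sigma$-almost every $s$. Hence $V_i^k$ converges to the expected profit of firm $i$ under $\sigma$ in $G^0$. The profit of a fixed deviation $(z_i,p_i)$ is continuous in $(s_{-i},\eps)$ if $z_i>0$, and identically zero if $z_i=0$. So all equilibrium inequalities pass to the limit.
\end{proof}

\begin{theorem}\label{thm:mixed}
Every game of Section~\ref{sec:model} has a mixed Nash equilibrium.
\end{theorem}
\begin{proof}
A game with finitely many players, compact metric strategy sets and continuous payoffs has a mixed equilibrium~\cite{Gli52}. This applies to $G^{1/k}$ for every $k$. A subsequence of these equilibria converges weakly, and Lemma~\ref{lem:limit} applies.
\end{proof}

\begin{theorem}\label{thm:pure}
Every regular game has a pure Nash equilibrium.
\end{theorem}
\begin{proof}
For $\eps>0$, every firm in $G^\eps$ has an active competitor, and the passive firm satisfies the regularity conditions. By Lemma~\ref{lem:convex}, the best response correspondences have nonempty convex values. Their graphs are closed because profits are continuous. Kakutani's theorem~\cite{Kak41} gives a PNE $s^k$ of $G^{1/k}$. A subsequence converges to some profile $s$, which is a PNE by Lemma~\ref{lem:limit} applied to point masses.
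\end{proof}

\section{Uniqueness of Equilibria}\label{sec:unique}
From now on, all games have constant returns. By Lemma~\ref{lem:br}, an active firm in a PNE with cost $K$ has the profit-to-revenue ratio
\begin{equation}\label{eq:ratio}
\lambda_i:=1-\frac{\gamma_i}{p_iu_i}=\frac{m_i(K)}{m_i(K)+\gamma_i/u_i}.
\end{equation}
The following lemma generalizes the identity in~\cite[Lemma~5.2]{HS19}. Its hypothesis holds if $h_i$ is concave. It also holds if $uh_i(u)$ is convex, since $h_i(1/w)$ is then convex and strictly decreasing.

\begin{lemma}\label{lem:share}
Suppose that every $h_i$ has finite, positive one-sided derivatives $h'_{i,\pm}$ on $(0,\infty)$. Consider a PNE, and put $\beta_i^\pm:=z_i/h'_{i,\pm}(u_i)$ for the active firms and $B^\pm:=\sum_i\beta_i^\pm$. Then $\lambda_i=\beta_i^+/B^+$ for every active firm. In particular, the ratios $\lambda_i$ of the active firms add up to $1$.
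\end{lemma}
\begin{proof}
Let an active firm $i$ keep its price and change its capacity so that the cost becomes $K'$, close to $K$. By Lemma~\ref{lem:br} it earns
\[
f(K')=R_i(K')\Big(p_i-\frac{\gamma_i}{g_i(K'-b_i-p_i)}\Big).
\]
The one-sided derivatives at $K$ are
\[
f'_\pm(K)=-(B^\pm-\beta_i^\pm)\Big(p_i-\frac{\gamma_i}{u_i}\Big)+\beta_i^\pm\frac{\gamma_i}{u_i}=p_i(\beta_i^\pm-\lambda_iB^\pm).
\]
Optimality gives $f'_+(K)\le0\le f'_-(K)$, that is, $\beta_i^+/B^+\le\lambda_i\le\beta_i^-/B^-$. Both bounds add up to $1$ over the active firms, so all these inequalities are equalities.
\end{proof}

Now assume that every $uh_i(u)$ is strictly convex. Then $\psi_i(1/w)$ is strictly convex in $w$. So $\psi_i$ has a unique minimizer $u_i^\circ$ and increases strictly on $[u_i^\circ,\infty)$. The only element of $U_i(K)$ is therefore $u_i(K):=\max\{u_i^\circ,\ul_i(K)\}$. Define
\[
L_i(K):=\frac{m_i(K)}{m_i(K)+\gamma_i/u_i(K)}\ \text{ if }m_i(K)>0,\qquad L_i(K):=0\ \text{ otherwise.}
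\]
The function $L_i$ is continuous, vanishes for $K\le b_i$, and increases strictly where it is positive. It is less than $1$ and tends to $1$ as $K\to\infty$. Since $n\ge2$, there is exactly one $K^*$ with
\begin{equation}\label{eq:share}
\sum_{i\in N}L_i(K^*)=1,
\end{equation}
and the set $N^+:=\{i:L_i(K^*)>0\}$ has at least two elements.

\begin{definition}\label{def:cand}
For $i\in N^+$ put $L_i:=L_i(K^*)$, $u_i:=u_i(K^*)$, $\tau_i:=u_ih'_{i,+}(u_i)$ and
\[
x_i:=\frac{L_i\tau_i}{\sum_{j\in N^+}L_j\tau_j},\qquad z_i:=\frac{x_i}{u_i},\qquad p_i:=K^*-b_i-h_i(u_i).
\]
For $i\notin N^+$ put $z_i:=0$, with an arbitrary price. We call this profile the \emph{candidate}.
\end{definition}

The candidate is feasible, since $p_i=m_i(K^*)+\gamma_i/u_i\in(0,C_i]$ for $i\in N^+$. It induces the flow $x$ and the cost $K^*$, and firm $i\in N^+$ earns $x_im_i(K^*)$.

\begin{theorem}\label{thm:unique}
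Suppose that every $uh_i(u)$ is strictly convex. Then every PNE equals the candidate, up to the prices of inactive firms. The candidate is a PNE if and only if, for all $i\in N^+$,
\begin{equation}\label{eq:test}
R_i(K)\,m_i(K)\le x_i\,m_i(K^*)\qquad\text{for all $K$ with }R_i(K)>0.
\end{equation}
\end{theorem}
\begin{proof}
Consider a PNE with cost $K$. By Lemma~\ref{lem:br}, the active firms are those with $m_i(K)>0$, and they have utilization $u_i(K)$. Hence $\lambda_i=L_i(K)$, and Lemma~\ref{lem:share} gives $K=K^*$. This determines the active firms, their utilizations and their prices. The same lemma gives $x_i=\tau_i\beta_i^+=\tau_iL_iB^+$, which determines the flows and capacities. The second claim follows from statements~2 and~3 of Lemma~\ref{lem:br}.
\end{proof}

\section{Characterization of Congestion Functions}\label{sec:char}
In this section we show that the hypotheses of the last two sections are necessary. Fix $h\in\cH$ with inverse $g$, extended by zero as before, and write $\psi_\gamma(u):=h(u)+\gamma/u$. An \emph{$h$-duopoly} is a game with constant returns, two firms, finite caps and $h_1=h_2=h$. Recall that both firms are active in any PNE.

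We start with concavity. The idea is to let a dominant firm face a rival that is barely viable. In the limit, the equilibrium condition of the dominant firm becomes a supporting line of $h$.

\begin{lemma}\label{lem:concave}
If every $h$-duopoly has a PNE, then $h$ is concave.
\end{lemma}
\begin{proof}
Call $u_0>0$ \emph{good} if there is $C>0$ such that
\begin{equation}\label{eq:good}
h(u)-h(u_0)\ge2C(1-u_0/u)\qquad\text{for all }u\ge u_0.
\end{equation}
Good points are dense. Indeed, given $0<u'<u''$, choose $\gamma>0$ with $\psi_\gamma(u')<h(u'')$. A minimizer $u_0$ of $\psi_\gamma$ on $[u',\infty)$ lies in $[u',u'')$ and satisfies~\eqref{eq:good} with $2C=\gamma/u_0$. We show that for every good $u_0$ there is $\kappa\in\R$ with
\begin{equation}\label{eq:support}
h(v)\le h(u_0)+\kappa(v-u_0)\qquad\text{for all }v\ge0.
\end{equation}
Then $h$ lies above its chords at all good points, and concavity follows by continuity.

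Fix a good $u_0$ and its constant $C$. For large $M$, take a PNE with cost $K$ of the $h$-duopoly with
\[
(b_1,\gamma_1,C_1)=(0,\,1,\,M+\sqrt M),\qquad(b_2,\gamma_2,C_2)=(M,\,Cu_0,\,C).
\]
Put $c:=\min_{u>0}(h(u)+1/u)$ and $K_0:=M+C+h(u_0)$. All limits below are for $M\to\infty$.

\emph{Step 1: $x_2\to0$.} We have $R_1(M)=1$ and $m_1(M)=M-c$, so $p_1x_1\ge\Pi_1\ge M-c$. Hence $p_1\ge M-c$ and $x_1\ge(M-c)/C_1\to1$. In particular, $\Pi_2\le Cx_2\to0$.

\emph{Step 2: $K-K_0\to0$ and $u_2\to u_0$.} Firm~2 has a positive margin, so $C\ge p_2>Cu_0/u_2$. Thus $u_2>u_0$, and~\eqref{eq:good} gives
\[
K-K_0=h(u_2)-h(u_0)+p_2-C>\tfrac12\big(h(u_2)-h(u_0)\big)>0.
\]
It therefore suffices to exclude that $K\ge K_0+2\delta$ along a subsequence, for some $\delta>0$. In that case, let firm~2 induce the cost $K':=K_0+\delta$ with the price $C$. Its profit per customer is then $C\big(1-u_0/g(h(u_0)+\delta)\big)$, a positive constant. By Step~1,
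\[
y:=K'-p_1\le Y:=C+h(u_0)+\delta+c.
\]
If $y\le0$, then $R_2(K')=1$. Otherwise $u_1=g(K-p_1)\ge g(y+\delta)$, and so
\[
R_2(K')=1-\frac{x_1}{u_1}g(y)\ge1-\max_{0\le y'\le Y}\frac{g(y')}{g(y'+\delta)}>0.
\]
The profit of this deviation is bounded away from zero, which contradicts $\Pi_2\to0$.

\emph{Step 3: the supporting line.} Fix $v\ge0$. Let firm~1 keep its utilization and charge $p_1+h(v)-h(u_2)$. Since $M-c\le p_1\le K=M+O(1)$, this price is feasible for large $M$. The corresponding cost is $M+p_2+h(v)$, at which the residual demand of firm~1 is $1-z_2v$. This is positive for large $M$, because $z_2=x_2/u_2\to0$. With $m:=p_1-1/u_1>0$, the equilibrium condition reads
\[
(1-z_2v)\big(m+h(v)-h(u_2)\big)\le(1-z_2u_2)m,
\]
or equivalently
\[
(1-z_2v)\big(h(v)-h(u_2)\big)\le z_2m\,(v-u_2).
\]
The choice $v=0$ shows that $0\le z_2m\le h(u_2)/u_2$. So $z_2m$ converges to some $\kappa$ along a subsequence that does not depend on $v$. Passing to the limit gives~\eqref{eq:support}.
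\end{proof}

The second obstruction is of a different kind. If $uh(u)$ is not convex, a price cap can make the optimal utilization jump, and the sum of the ratios~\eqref{eq:ratio} then skips the value $1$.

\begin{lemma}\label{lem:jump}
If $h$ is concave and $uh(u)$ is not convex, then some $h$-duopoly has no PNE.
\end{lemma}
\begin{proof}
\emph{Step 1: choice of $\gamma_1$.} The function $h(1/w)$ is not convex, so at some point $w=1/u_0$ it lies strictly above a chord. Then $u_0$ minimizes $\psi_\gamma$ for no $\gamma>0$. Put
\[
A(\gamma):=\min_{0<u\le u_0}\psi_\gamma(u),\qquad B(\gamma):=\min_{u\ge u_0}\psi_\gamma(u).
\]
Both functions are concave, hence continuous on $(0,\infty)$. For small $\gamma$ we have $A<B$, since $A\to0$ and $B\ge h(u_0)$. For large $\gamma$ we have $A\ge\gamma/u_0>\psi_\gamma(2u_0)\ge B$. At the smallest $\gamma$ with $A(\gamma)=B(\gamma)$, this common value is the minimum of $\psi_\gamma$, so it is less than $\psi_\gamma(u_0)$. Just below that point there is thus an open interval $\Gamma$ on which
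\[
A(\gamma)<B(\gamma)<\psi_\gamma(u_0).
\]
For $\gamma\in\Gamma$ let
\[
r(\gamma):=\sup\{u<u_0:\psi_\gamma(u)<B(\gamma)\},\qquad\bar r(\gamma):=\max\{u<u_0:\psi_\gamma(u)\le B(\gamma)\},
\]
so that $0<r(\gamma)\le\bar r(\gamma)<u_0$. If $\gamma'<\gamma$ are in $\Gamma$, $u=\bar r(\gamma)$ and $v\ge u_0$, then
\[
\psi_{\gamma'}(u)-\psi_{\gamma'}(v)=\psi_\gamma(u)-\psi_\gamma(v)-(\gamma-\gamma')(1/u-1/v)<0.
\]
Hence $r(\gamma')\ge\bar r(\gamma)$. The open intervals $(r(\gamma),\bar r(\gamma))$ are therefore pairwise disjoint, and only countably many of them are nonempty. Fix $\gamma_1\in\Gamma$ with $r(\gamma_1)=\bar r(\gamma_1)=:r$.

The function $\psi_{\gamma_1}$ equals $B(\gamma_1)$ at $r$ and exceeds $B(\gamma_1)$ on $(r,u_0]$. It takes values below $B(\gamma_1)$ at points arbitrarily close to $r$ on the left. Consequently, for any $t\ge0$, a minimizer $u$ of $\psi_{\gamma_1}$ subject to $u\ge t$ satisfies
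\begin{equation}\label{eq:jump}
(t\le r\text{ and }u\le r)\qquad\text{or}\qquad(t\ge r\text{ and }u\ge u_0).
\end{equation}

\emph{Step 2: the game.} Choose $\theta$ with $1/2<\theta<u_0/(u_0+r)$. Choose $\gamma_2$ at which the concave function $\gamma\mapsto\min_u\psi_\gamma(u)$ is differentiable. Every minimizer $u$ of $\psi_{\gamma_2}$ gives a supergradient $1/u$ of this function, so $\psi_{\gamma_2}$ has a unique minimizer $u^\circ$. Put $C_1:=2\gamma_1/r$ and $C_2:=\gamma_2/(\theta u^\circ)$. Choose $b_1,b_2\ge0$ such that
\[
b_1+C_1+h(r)=b_2+C_2+h(u^\circ)=:K_0.
\]
Then $\ul_1(K_0)=r$ and $\ul_2(K_0)=u^\circ$. Moreover, $m_1(K_0)=\gamma_1/r$ and $m_2(K_0)=(1-\theta)C_2$.

Suppose that there is a PNE, with cost $K$. Apply~\eqref{eq:jump} to $t=\ul_1(K)$ and $u=u_1$, and note that the ratio~\eqref{eq:ratio} is increasing in both the margin and the utilization. In the first case of~\eqref{eq:jump} we have $K\le K_0$, $u_1\le r$ and $u_2=u^\circ$. This gives
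\[
\lambda_1+\lambda_2\le\tfrac12+(1-\theta)<1.
\]
In the second case we have $K\ge K_0$, $u_1\ge u_0$ and $u_2\ge u^\circ$. This gives
\[
\lambda_1+\lambda_2\ge\frac{u_0}{u_0+r}+(1-\theta)>1.
\]
Both cases contradict Lemma~\ref{lem:share}.
\end{proof}

\begin{lemma}\label{lem:many}
If $h$ is concave and $uh(u)$ is convex but not strictly convex, then some $h$-duopoly has a continuum of PNE with different capacities.
\end{lemma}
\begin{proof}
The convex function $h(1/w)$ is affine on some interval, with a slope $-\gamma<0$. So all points of an interval $(u',u'')$ with $u'>0$ minimize $\psi_\gamma$. Let $b_i=0$, $\gamma_i=\gamma$ and $C_i=2\gamma/u'$ for both firms. For $u\in(u',u'')$, put $m:=\gamma/u$ and let both firms play $(1/(2u),2m)$. The cost is $K=h(u)+2m$, and each firm earns $m/2$.

We have $m_i(K+t)\le m+t$ for all $t$. Since $g$ is convex on $\R$ and $h'(u)=\gamma/u^2$, we also have $R_i(K+t)\le\frac12(1-t/m)$. As $\frac12(1-t/m)(m+t)\le m/2$, Lemma~\ref{lem:br} shows that the profile is a PNE.
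\end{proof}

We can now state the main result. For $\mathcal F\subseteq\cH$, an \emph{$\mathcal F$-game} is a game with finite caps, linear investment costs and congestion functions $a_ih_i(x/z)+b_i$, where $h_i\in\mathcal F$, $a_i>0$ and $b_i\ge0$. The games of~\cite{HS19} are the $\mathcal F$-games for $\mathcal F=\{u\mapsto u\}$.

\begin{theorem}\label{thm:main}
Let $\mathcal F\subseteq\cH$ be nonempty.
\begin{enumerate}
\item Every $\mathcal F$-game has a PNE if and only if, for every $h\in\mathcal F$, the function $h$ is concave and $uh(u)$ is convex.
\item Every $\mathcal F$-game has an essentially unique PNE if and only if, for every $h\in\mathcal F$, the function $h$ is concave and $uh(u)$ is strictly convex.
\end{enumerate}
If a condition fails, there is a counterexample with two firms, $h_1=h_2$ and $a_1=a_2=1$.
\end{theorem}
\begin{proof}
The conditions are invariant under positive scaling of $h$, so they are sufficient by Theorems~\ref{thm:pure} and~\ref{thm:unique}. They are necessary by Lemmata~\ref{lem:concave}, \ref{lem:jump} and~\ref{lem:many}.
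\end{proof}

\section{Polynomial Congestion Functions}\label{sec:poly}
By Theorem~\ref{thm:main}, no polynomial of degree two or more guarantees a PNE. We therefore examine when the candidate passes the test~\eqref{eq:test}.

Let $q\ge1$ be real. We say that $h\in\cH$ has \emph{degree at most $q$} if $uh(u)$ is strictly convex and $v\mapsto h(v^{1/q})$ is concave. This includes all polynomials in $\cH$ with nonnegative coefficients and degree at most $q$. Such an $h$ is continuously differentiable on $(0,\infty)$, since the two conditions exclude concave and convex kinks, respectively. The tangent inequality for $h(v^{1/q})$ reads
\begin{equation}\label{eq:tangent}
h(yu)-h(u)\le uh'(u)\,\frac{y^q-1}q\qquad(u>0,\ y\ge0).
\end{equation}
With the notation of Definition~\ref{def:cand}, put $\mu_i:=\tau_iL_i/(1-L_i)$ for $i\in N^+$. Then~\eqref{eq:share} gives
\begin{equation}\label{eq:mu}
\sum_{j\in N^+\setminus\{i\}}\frac{x_j}{\tau_j}=\frac{x_i}{\mu_i}.
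\end{equation}

\begin{theorem}\label{thm:poly}
Let $h_j$ have degree at most $q_j$ for each $j\in N$. If $(q_j-1)\mu_i\le\tau_j$ for all distinct $i,j\in N^+$, then the candidate is the essentially unique PNE.
\end{theorem}
\begin{proof}
Fix $i\in N^+$. Near $K^*$, the concave function $m_i$ lies above the differentiable function $p_i-\gamma_i/g_i(K-b_i-p_i)$, with equality at $K^*$. Hence $m_i'(K^*)=\gamma_i/(u_i\tau_i)=m_i(K^*)/\mu_i$, and
\begin{equation}\label{eq:mtangent}
m_i(K^*+t)\le m_i(K^*)\,(1+t/\mu_i)\qquad\text{for all }t.
\end{equation}
It thus suffices to verify~\eqref{eq:test} at $K=K^*+t$ with $t>-\mu_i$.

Let $j\ne i$ be active, and let $y_ju_j:=g_j(h_j(u_j)+t)$ be its utilization at cost $K$. Write $y,q,\tau$ for $y_j,q_j,\tau_j$. By~\eqref{eq:tangent},
\[
t\le h_j(yu_j)-h_j(u_j)\le T:=\tau\,\frac{y^q-1}q.
\]
The weighted inequality of arithmetic and geometric means gives $qy^q\le(q-1)y^{q+1}+y$. This is equivalent to $T\le(y-1)\big(\tau+(q-1)T\big)$. Since $(y-1)T\ge0$ and $q-1\le\tau/\mu_i$, we obtain $T\le\tau(y-1)(1+T/\mu_i)$. The function $t/(1+t/\mu_i)$ is increasing for $t>-\mu_i$, so
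\[
\tau_j(y_j-1)\ge\frac T{1+T/\mu_i}\ge\frac t{1+t/\mu_i}.
\]
Summing over the active competitors and using~\eqref{eq:mu}, we get
\[
R_i(K^*+t)=x_i-\sum_{j\in N^+\setminus\{i\}}x_j(y_j-1)\le x_i-\frac{x_i}{\mu_i}\cdot\frac t{1+t/\mu_i}=\frac{x_i}{1+t/\mu_i}.
\]
Together with~\eqref{eq:mtangent}, this proves~\eqref{eq:test}.
\end{proof}

If all $q_j=1$, the condition is void. So concave functions with strictly convex $uh_i(u)$ yield an essentially unique PNE for heterogeneous firms also when there are no caps. For higher degrees, enough competition restores existence.

\begin{corollary}
Fix finitely many firms whose functions $h_i$ have degree at most $q$. For all sufficiently large $k$, the market with $k$ copies of each of these firms has an essentially unique PNE.
\end{corollary}
\begin{proof}
Let $K_k^*$ solve~\eqref{eq:share} for $k\ge2$ copies. Then $K_k^*\le K_2^*$, so $u_i\in[u_i^\circ,u_i(K_2^*)]$. The numbers $\tau_i$ are therefore bounded above and bounded away from zero, uniformly in $k$. Moreover $L_i\le1/k$, so $\mu_i\le\tau_i/(k-1)\to0$, and Theorem~\ref{thm:poly} applies.
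\end{proof}

For monomials in a duopoly with slack caps, the condition of Theorem~\ref{thm:poly} is also necessary.

\begin{theorem}\label{thm:duo}
Let $n=2$ and $h_i(u)=a_iu^{q_i}$ with $q_i\ge1$. Suppose that the candidate has $u_i=u_i^\circ$ for both firms, as is the case without caps. Then a PNE exists if and only if the flows of the candidate satisfy $q_2x_1\le1$ and $q_1x_2\le1$. In particular, there is no PNE if $1/q_1+1/q_2<1$.
\end{theorem}
\begin{proof}
By~\eqref{eq:mu}, $\mu_1=x_1\tau_2/x_2$. So $(q_2-1)\mu_1\le\tau_2$ is equivalent to $q_2x_1\le1$, and likewise with the roles exchanged. Sufficiency thus follows from Theorem~\ref{thm:poly}.

For necessity, note that $m_1$ has slope $1$ for $K\le K^*$, so that $m_1(K^*)=\mu_1$. At the cost $K^*-h_2(u_2)=K^*-\tau_2/q_2$, firm~1 has residual demand $1$. The test~\eqref{eq:test} then requires $\mu_1-\tau_2/q_2\le x_1\mu_1$, which is $q_2x_1\le1$. The argument for firm~2 is the same.
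\end{proof}

Our last result settles the case of identical firms for every cap.

\begin{theorem}\label{thm:sym}
Consider $n$ identical firms with congestion $b+a(x/z)^q$, $q\ge1$, investment cost $\gamma z$ and cap $C\in(0,\infty]$. Let $c:=\min_{u>0}(au^q+\gamma/u)$. A PNE exists if and only if
\[
n\ge q\qquad\text{or}\qquad C\le\frac{n^2}{n^2-1}\,c.
\]
\end{theorem}
\begin{proof}
The constant $b$ only shifts the routing cost. By changing the units of capacity and money, we may assume $b=0$, $a=1$ and $\gamma=q$. Then $u_i^\circ=1$ and $c=q+1$.

The candidate is symmetric with $L_i=1/n$. If $n\ge q$, then $(q-1)\mu_i=(q-1)\tau_i/(n-1)\le\tau_i$, and Theorem~\ref{thm:poly} applies. So let $q>n$, which is equivalent to
\[
p^\circ:=\frac{qn}{n-1}>\frac{n^2}{n^2-1}(q+1)=:\bar C.
\]
By~\eqref{eq:ratio}, the price $p$ and utilization $u$ of the candidate satisfy $pu=p^\circ$. Either $u=1$ or $p=C$, so $p=\min\{C,p^\circ\}$. Each firm earns $p/n^2$.

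At the cost $K=p$, a firm has residual demand $1$ and margin $p-q-1$. The test~\eqref{eq:test} therefore requires $p-q-1\le p/n^2$, that is, $p\le\bar C$. Since $p^\circ>\bar C$, this forces $C\le\bar C$.

Conversely, let $C\le\bar C$, so that $p=C$ and $u>1$. The competitors of a firm have total capacity $Z=(n-1)/(nu)$, and $CZ=q/u^2$. Costs below $C$ are worse for the firm than the cost $C$, since its residual demand stays $1$ and its margin falls. For $K=C+v^q$ with $v\ge0$, the left-hand side of~\eqref{eq:test} is
\[
f(v)=\begin{cases}(1-Zv)(C-q-1+v^q),&0\le v\le1,\\(1-Zv)(C-q/v),&v\ge1.\end{cases}
\]
On $[1,\infty)$ we have $f'(v)=q/v^2-q/u^2$, so $f$ is maximal there at $v=u$, with $f(u)=C/n^2$. The left derivative of $f$ at $1$ is $q-CZ>0$. On $(0,1)$,
\[
f''(v)=qv^{q-2}\big(q-1-(q+1)Zv\big).
\]
So on $[0,1]$ the function $f$ is first convex and then, possibly, concave. It is increasing on the concave part, because its left derivative at $1$ is positive. Its maximum on $[0,1]$ is thus attained at $0$ or at $1$. We have $f(1)\le f(u)$, and $f(0)=C-q-1\le C/n^2$ because $C\le\bar C$. Hence~\eqref{eq:test} holds.
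\end{proof}

For the quartic travel times used for roads, four or more identical operators therefore always have a PNE. Three operators have one exactly if $C\le9c/8$, and two operators exactly if $C\le4c/3$.

\end{document}
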